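\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}

\newcommand{\HT}{\operatorname{HT}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\PL}{\operatorname{PreLie}}
\newcommand{\HAL}{\operatorname{HAL}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
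\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\SWt}{\Sigma W_t}

\title[Lower intervals in the hypertree posets]{Lower intervals and the symmetric group action on the homology of the hypertree posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\selectlanguage{english}
\begin{abstract}
We give a short proof of B.~Oger's theorems, conjectured by F.~Chapoton, on the action of the symmetric group on the homology and on the Whitney homology of the hypertree poset. The homology of the interval below a hypertree is a tensor product of sign-twisted Lie representations, one for each vertex. Cutting the hypertree then yields the very equations that define Chapoton's series.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
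Nous donnons une preuve courte des théorèmes de B.~Oger, conjecturés par F.~Chapoton, sur l'action du groupe symétrique sur l'homologie et sur l'homologie de Whitney du poset des hyperarbres. L'homologie de l'intervalle situé sous un hyperarbre est un produit tensoriel de représentations de Lie tordues par la signature, une par sommet. En coupant l'hyperarbre, on obtient les équations mêmes qui définissent les séries de Chapoton.
\end{abstract}

\selectlanguage{english}

\maketitle

\tableofcontents

\section*{Introduction}

The hypertrees on $n$ vertices, ordered by refinement of their edges, form a poset which D.~McCullough and A.~Miller \cite{McCuMi} used to study automorphisms of free products. N.~Brady, J.~McCammond, J.~Meier and A.~Miller \cite{BMMM} showed that its homology lives in a single degree, and McCammond and Meier \cite{McCM} found the dimension $(n-1)^{n-2}$. F.~Chapoton \cite{ChHyp} then defined a series $\HAL$ by four equations and conjectured that it is the character of the Whitney homology. He observed that this would tie the homology of the poset to the anticyclic operad $\PL$. B.~Oger proved both statements in \cite[Theorems 4.2 and 5.11]{Og1}, and an operadic interpretation has since been announced by B.~Delcroix-Oger and C.~Dupont \cite{DOD}. Oger's proof is the only one we know. It introduces several species of weakly increasing chains of length $k$, relates the lengths $k$ and $k-1$, extends these relations polynomially to negative $k$, and solves them by plethystic inversion.

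This article reproves the two results, pointed versions included, in Theorems \ref{top} and \ref{whitney}. We compute the homology of the interval below each hypertree, together with its symmetries. The Whitney homology then \emph{is} a species of decorated trees, and Chapoton's four equations say what happens when such a tree is cut. The species of chains, the recursion on $k$ and its extrapolation are no longer needed.

The two ingredients are known separately. The factorisation of lower intervals is \cite[Lemma 2.5]{McCM}, and it is used for M\"obius numbers in \cite{Og3}. The cutting is Chapoton's treatment of cyclic hypertrees \cite{ChHyp}. Oger extended it to general decorations in \cite[\S4]{Og2}, a sequel to \cite{Og1} which records that hypertrees decorated by $\Sigma\Lie$ have the character of the Whitney homology. Our contribution is to use the first ingredient equivariantly, so that this equality becomes an isomorphism available at the outset. The passage to the homology of the whole poset follows S.~Sundaram \cite[Lemma 1.1]{Sun} and \cite[\S5.4]{ChHyp}.

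Conventions on graded species are gathered in Appendix \ref{app}. The first section computes the homology of lower intervals, and the second one cuts the resulting decorated trees. The third and fourth sections read off the action on the homology and on the Whitney homology. Besides the K\"unneth and Hopf trace formulas and the rules of plethysm, Theorem \ref{whitney} uses only the homology of the partition lattice. Theorem \ref{top} also quotes, as \cite{Og1} does, the concentration of the homology in one degree and the character of the anticyclic operad $\PL$.

\section{Homology of the intervals of the hypertree poset}

\subsection{Definition of the poset}

Let $V$ be a finite set of at least two \emph{vertices}, and let $T$ be a set of subsets of $V$ of cardinality at least two, called \emph{edges}. A \emph{flag} is a pair $(v,e)$ with $v\in e\in T$. The \emph{incidence graph} $\Gamma(T)$ has the set of nodes $V\sqcup T$, and one arc for each flag.

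\begin{defi}
The set $T$ is a \textbf{hypertree} on $V$ if $\Gamma(T)$ is a tree. We write $S\preceq T$ if every edge of $T$ is contained in an edge of $S$. The resulting poset is $\HT(V)$, or $\HT_n$ if $V=\{1,\ldots,n\}$. Its minimum is $\hat0=\{V\}$.
\end{defi}

Two edges of a hypertree share at most one vertex, and all leaves of $\Gamma(T)$ belong to $V$. Let $T_v$ be the set of edges containing $v$. As a tree has one more node than it has arcs, the \emph{rank} $r(T)=|T|-1$ satisfies
\begin{equation}\label{rank}
r(T)=\sum_{v\in V}(|T_v|-1).
\end{equation}

\subsection{Homology of a bounded poset}

Let $P$ be a finite poset with a minimum $\hat0$ and a maximum $\hat1$. Consider the complex spanned over $\CC$, in degree $j$, by the chains $\hat0=x_0<\cdots<x_j=\hat1$, whose differential is the alternating sum of the deletions of $x_1,\ldots,x_{j-1}$. We denote its homology by $\h(P)$. Thus $\h_j(P)=\tilde H_{j-2}(P\setminus\{\hat0,\hat1\})$, except that $\h(P)$ is $\CC$ in degree $0$ when $P$ is a point.

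The shuffle product of chains gives the K\"unneth isomorphism
\begin{equation}\label{kunneth}
\h\Big(\prod_{v}P_v\Big)\cong\bigotimes_{v}\h(P_v).
\end{equation}
It commutes with isomorphisms of the factors and, under the Koszul sign rule, with their permutations. This is the Eilenberg--Zilber theorem; see also \cite[\S5.1]{Wachs}.

\begin{defi}
The \textbf{Whitney homology} of $\HT(V)$ is the graded space
\[
\cD(V)=\bigoplus_{T\in\HT(V)}\h([\hat0,T]).
\]
Setting $\cD(V)=0$ for $|V|<2$, we obtain a graded species $\cD$.
\end{defi}

For a nonempty set $E$, let $\Pi(E)$ be the lattice of partitions of $E$, with the one-block partition as its minimum. Put $\cL(E)=\h(\Pi(E))$ and $\cL(\emptyset)=0$. The following result is classical.

\begin{thm}[\cite{Hanlon,Stanley}, see also \cite{Wachs}]\label{lie}
The space $\cL(E)$ is concentrated in degree $|E|-1$, where it is $\Lie(E)$ twisted by the sign representation. The cycle index of $\cL$ is
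\begin{equation}\label{slie}
\Sigma_t\Lie=\frac1t\sum_{d\geq1}\frac{\mu(d)}{d}\log(1+t^dp_d),
\end{equation}
where $\mu$ is the arithmetic M\"obius function.
\end{thm}

\subsection{Lower intervals}

An element below $T$ is obtained by choosing, independently at each vertex, which edges to merge. This is \cite[Lemma 2.5]{McCM}. We include a proof because we need the isomorphism to be canonical.

\begin{lem}\label{interval}
For every hypertree $T$ on $V$, there is an isomorphism of posets
\[
[\hat0,T]\cong\prod_{v\in V}\Pi(T_v)
\]
which commutes with relabelling of the vertices.
\end{lem}

\begin{proof}
If $S\preceq T$, each edge of $T$ lies in exactly one edge of $S$. This defines a graph morphism $f_S\colon\Gamma(T)\to\Gamma(S)$ which is the identity on $V$. Let $\pi_v(S)$ be the partition of $T_v$ into the fibres of $f_S$. The map $S\mapsto\pi(S)=(\pi_v(S))_v$ preserves the order and commutes with relabelling.

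Conversely, take a family $\pi=(\pi_v)_v$. For each $v$ and each block of $\pi_v$, add to $\Gamma(T)$ a node adjacent to $v$, and attach the members of the block to this node instead of $v$. The graph remains a tree. Now contract each connected component of the complement of $V$ to a point. We get a bipartite tree whose leaves lie in $V$, that is, the incidence graph of a hypertree $S_\pi\preceq T$. Coarsening $\pi$ merges components, so $\pi\mapsto S_\pi$ preserves the order. Two blocks of $\pi_v$ are separated by $v$, so they lie in different components, and $\pi(S_\pi)=\pi$.

Finally, if $\pi=\pi(S)$, then $f_S$ induces a morphism $\Gamma(S_\pi)\to\Gamma(S)$. It is injective on the neighbours of each $v\in V$ by the definition of $\pi_v$, and on the neighbours of each other node because it fixes $V$. A locally injective morphism of trees is injective. Its image is a subtree containing $V$, hence all the leaves, so it is the whole of $\Gamma(S)$. Thus $S_\pi=S$.
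\end{proof}

Applying \eqref{kunneth} gives the description on which everything else rests.

\begin{cor}\label{deco}
There is an isomorphism $\h([\hat0,T])\cong\bigotimes_{v\in V}\cL(T_v)$ which commutes with relabelling. By \eqref{rank}, this space is concentrated in degree $r(T)$.
\end{cor}

In other words, $\cD$ is the species of hypertrees in which each vertex is \emph{decorated} by an $\cL$-structure on the set of edges containing it.

\begin{exple}
Here is the incidence graph of a hypertree with four edges.
\begin{center}
\begin{tikzpicture}[v/.style={circle,draw,inner sep=2pt},e/.style={rectangle,draw,fill=gray!30,minimum size=13pt,inner sep=1pt}]
\node[v] (n1) at (0,0.5) {$1$};
\node[v] (n2) at (0,-0.5) {$2$};
\node[e] (a) at (1,0) {$a$};
\node[v] (n3) at (2,0) {$3$};
\node[e] (b) at (2,0.9) {$b$};
\node[v] (n4) at (3,0.9) {$4$};
\node[e] (c) at (3,0) {$c$};
\node[v] (n5) at (4,0) {$5$};
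\node[e] (d) at (5,0) {$d$};
\node[v] (n6) at (6,0) {$6$};
\draw (n1)--(a)--(n3)--(c)--(n5)--(d)--(n6);
\draw (n2)--(a);
\draw (n3)--(b)--(n4);
\end{tikzpicture}
\end{center}
The interval below it is $\Pi(\{a,b,c\})\times\Pi(\{c,d\})$. The homology of this interval has dimension $2$ and lies in degree $3$.
\end{exple}

\section{Relations between species}

\subsection{Pointed hypertrees and branches}

Let $\cD^p(V)$, $\cD^A(V)$ and $\cD^{pA}(V)$ be the direct sums of the spaces $\h([\hat0,T])$ over the hypertrees $T$ on $V$ pointed respectively at a vertex, at an edge and at a flag. Like $\cD(V)$, they vanish for $|V|<2$.

If the arc $(u,e)$ is removed from a decorated tree, the decoration of $u$ still refers to the missing edge $e$. This leads to our only auxiliary object.

\begin{defi}
The species $\cB$ of \textbf{branches} is given by
\[
\cB(V)=\bigoplus_{(T,u)}\cL(T_u\sqcup\{*\})\otimes\bigotimes_{v\neq u}\cL(T_v),
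\]
where $T$ is a hypertree on $V$ and $u\in V$ is its \emph{root}. Here we also allow the hypertree with one vertex and no edge. We write $\cY=\Comm\circ\cB$ for the species of nonempty sets of branches.
\end{defi}

The cycle indices of $\cD$, $\cB$, $\cY$, \ldots\ are denoted by $\bD$, $\bB$, $\bY$, \ldots

\subsection{Dissymmetry principle}

\begin{prop}\label{diss}
We have $\bD=\bD^p+\bD^A-\bD^{pA}$.
\end{prop}

\begin{proof}
Since $\Gamma(T)$ is a tree, its augmented chain complex
\[
0\to\CC\{\text{flags of }T\}\to\CC V\oplus\CC T\to\CC\to0,\qquad (v,e)\mapsto e-v,
\]
is exact, and it commutes with relabelling. Tensoring with $\h([\hat0,T])$ and summing over $T$ gives an exact sequence of species $0\to\cD^{pA}\to\cD^p\oplus\cD^A\to\cD\to0$.
\end{proof}

\subsection{Cutting a decorated hypertree}

\begin{prop}\label{cut}
There are isomorphisms of graded species
\[
\cD^A\cong(\Comm-X)\circ\cB,\qquad \cD^{pA}\cong\cB\cdot\cY,
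\]
\[
\cD^p\cong X\cdot(\cL\circ\cY),\qquad \cB\cong X\cdot(\cL'\circ\cY).
\]
\end{prop}

\begin{proof}
We use Corollary \ref{deco}. Deleting a pointed edge $e$ from $\Gamma(T)$ leaves one branch rooted at each vertex of $e$, with $e$ in the role of $*$. This is a set of at least two branches, which gives the first isomorphism. Pointing also a vertex of $e$ singles out one branch and leaves a nonempty set of others, which gives the second.

Deleting a root $u$ leaves one component for each $e\in T_u$. This component amounts to the nonempty set of branches rooted at the vertices of $e\setminus\{u\}$, so it is a $\cY$-structure. The decoration of $u$ becomes a structure on the set of components: an $\cL$-structure in the case of $\cD^p$, and an $\cL'$-structure in the case of $\cB$. This gives the last two isomorphisms.

Each of these operations is undone by gluing. On decorations it only regroups tensor factors, so it commutes with relabelling, signs included.
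\end{proof}

By \eqref{slie}, the cycle index of $\cL'$ is $1/(1+tp_1)$. The last isomorphism therefore reads $\bB=p_1/(1+t\bY)$, and we obtain the following relations.

\begin{cor}\label{eqs}
The series $\bB$ is the unique series without constant term such that
\begin{equation}\label{eB}
\bB\,(1+t\Comm\circ\bB)=p_1.
\end{equation}
With $\bY=\Comm\circ\bB$, we have
\begin{equation}\label{eD}
\bD^{pA}=\bB\bY=\frac{p_1-\bB}{t},\qquad
\bD^A=(\Comm-p_1)\circ\bB,\qquad
\bD^p=p_1\,(\Sigma_t\Lie\circ\bY).
\end{equation}
\end{cor}

Uniqueness holds because $\bB=p_1-t\,\bB\,(\Comm\circ\bB)$ determines each homogeneous component of $\bB$ from those of lower degree.

\section{Action of the symmetric group on the homology of the poset}

\subsection{Description of the action}

For $n\geq2$, the homology of the hypertree poset is the reduced homology of the order complex of $\HT_n\setminus\{\hat0\}$. It vanishes outside degree $n-3$, by the Cohen--Macaulay property \cite{BMMM}, \cite[Theorem 2.9]{McCM}. Let $H_n$ be the representation of $\Sn$ in that degree, and set
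\[
\bH=p_1+\sum_{n\geq2}(-1)^n\ch H_n,\qquad \bH^p=p_1\frac{\partial\bH}{\partial p_1}.
\]

The space $\PL(n)$ has a basis of labelled rooted trees \cite{CL}. Removing the root shows that its cycle index satisfies
\begin{equation}\label{ePL}
\PL=p_1(1+\Comm\circ\PL).
\end{equation}
The anticyclic structure of the operad makes $\PL(n-1)$ a representation of $\Sn$. By \cite[equation (50)]{ChAOp}, the sum $M$ of the characteristics of these representations, for $n\geq2$, satisfies
\begin{equation}\label{eM}
\PL\cdot(1+M)=p_1(1+\PL+\PL^2).
\end{equation}

\subsection{Computation of the character}

\begin{thm}[{\cite[Theorem 4.2]{Og1}}]\label{top}
For $n\geq2$, the representation $H_n$ is isomorphic to the anticyclic representation $\PL(n-1)$ twisted by the sign representation. In terms of cycle indices,\footnote{The last member of the first formula is printed with an extra term $p_1$ in the statement of \cite{Og1}. Comparing the terms of degree one shows that this is a misprint; the proof given there leads to the formula stated here.}
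\[
\bH=p_1-\Sigma M=\Comm\circ\Sigma\PL+p_1\,\Sigma\PL,\qquad
\bH^p=p_1(\Sigma\PL+1).
\]
\end{thm}

\begin{proof}
We set $t=1$ throughout; this specialisation commutes with plethysm. Take the direct sum over $T\in\HT_n$ of the complexes defining $\h([\hat0,T])$. In degree $j$ it is spanned by the chains $\hat0<x_1<\cdots<x_j$, which are the $(j-1)$-simplices of $\HT_n\setminus\{\hat0\}$. By the Hopf trace formula, the component of degree $n$ of $\bD$ is thus $(-1)^{n-2}\ch H_n$. Hence $\bH=p_1+\bD$. As $\cD^p=X\cdot\cD'$, we also have $\bH^p=p_1+\bD^p$.

Write $w=\Sigma\PL$. Replacing each $p_k$ by $-p_k$ in \eqref{ePL} gives
\begin{equation}\label{ew}
w\,(1+\Comm\circ w)=p_1,
\end{equation}
because $1+\Comm\circ(-w)$ is the reciprocal of $1+\Comm\circ w$. So $\bB=w$ by Corollary \ref{eqs}. Next, \eqref{slie} gives
\[
\Sigma\Lie\circ\Comm=\sum_{d,k\geq1}\frac{\mu(d)}{dk}\,p_{dk}=p_1.
\]
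Therefore $\bD^p=p_1w$ by \eqref{eD}, and Proposition \ref{diss} yields
\[
\bD=p_1w+(\Comm\circ w-w)-(p_1-w)=\Comm\circ w+p_1w-p_1.
\]

On the other hand, replacing each $p_k$ by $-p_k$ in \eqref{eM} gives
\[
w\,(1-\Sigma M)=p_1-p_1w+p_1w^2.
\]
Dividing by $w$ and using \eqref{ew}, we find $-\Sigma M=\Comm\circ w-p_1+p_1w=\bD$. This proves the formulas. In degree $n$, the substitution $p_k\mapsto-p_k$ is $(-1)^n$ times the twist by the sign representation, whence the isomorphism.
\end{proof}

In particular, $H_n$ has dimension $(n-1)^{n-2}$, as found in \cite{McCM}.

\section{Action of the symmetric group on the Whitney homology}

\subsection{The \texorpdfstring{$\HAL$}{HAL} series}

\begin{defi}[\cite{ChHyp}]
The series $\HAL^{pA}$, $\HAL^p$, $\HAL^A$ and $\HAL$, without constant term, are defined by
\begin{align}
\HAL^{pA}&=p_1\Big(\frac{p_1}{1+tp_1}\circ\Comm\circ(p_1-t\HAL^{pA})\Big),\label{h1}\\
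\HAL^p&=p_1\big(\Sigma_t\Lie\circ\Comm\circ(p_1-t\HAL^{pA})\big),\label{h2}\\
\HAL^A&=(\Comm-p_1)\circ(p_1-t\HAL^{pA}),\label{h3}\\
\HAL&=\HAL^p+\HAL^A-\HAL^{pA}.\label{h4}
\end{align}
\end{defi}

Equation \eqref{h1} determines $\HAL^{pA}$ degree by degree. As in \cite{Og1}, let $\SWt$ be the plethystic inverse of $t\Perm-tp_1+p_1$, where $\Perm=p_1(1+\Comm)$.

\subsection{Computation of the character}

\begin{thm}[{\cite[Theorem 5.11]{Og1}}]\label{whitney}
The cycle index of the Whitney homology of the hypertree posets is $\bD=\HAL$. Its pointed versions are
\begin{align*}
\bD^{pA}&=\HAL^{pA}=\frac{p_1-\SWt}{t},\\
\bD^A&=\HAL^A=(\Comm-p_1)\circ\SWt,\\
\bD^p&=\HAL^p=\frac{p_1}{t}\Big(\Sigma\Lie\circ\frac{p_1-\SWt}{\SWt}\Big).
\end{align*}
\end{thm}

\begin{proof}
By Corollary \ref{eqs}, we have $p_1-t\bD^{pA}=\bB$ and $\bD^{pA}=p_1\bY/(1+t\bY)$. So $\bD^{pA}$ satisfies \eqref{h1}, and it equals $\HAL^{pA}$. The right-hand sides of \eqref{h2} and \eqref{h3} are then $\bD^p$ and $\bD^A$ by \eqref{eD}, and that of \eqref{h4} is $\bD$ by Proposition \ref{diss}.

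Equation \eqref{eB} says that $(t\Perm-tp_1+p_1)\circ\bB=p_1$, so $\bB=\SWt$. The explicit formulas now follow from \eqref{eD}, since $\Sigma_t\Lie\circ\bY=\frac1t\,\Sigma\Lie\circ(t\bY)$ and $t\bY=(p_1-\bB)/\bB$.
\end{proof}

\subsection{Back to large chains}

The proofs are complete, and it only remains to match the notation of \cite{Og1}. There, $\bC_{k,t}$ is the cycle index of the \emph{large chains} $T_1\preceq\cdots\preceq T_k$, weighted by $t^{r(T_k)}$. The series $\bC^p_{k,t}$, $\bC^A_{k,t}$ and $\bC^{pA}_{k,t}$ are those in which $T_k$ is pointed at a vertex, an edge or a flag. Their coefficients are polynomials in $k$, and the theorems are stated for the values at $k=-1$.

\begin{prop}
We have
\[
\bC_{-1,t}=\bD+\frac{p_1}{t},\qquad \bC^p_{-1,t}=\bD^p+\frac{p_1}{t},\qquad
\bC^A_{-1,t}=\bD^A,\qquad \bC^{pA}_{-1,t}=\bD^{pA}.
\]
In particular, the unweighted series $\bC_{-1}$ and $\bC^p_{-1}$ of \cite{Og1} are $\bH$ and $\bH^p$.
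\end{prop}

\begin{proof}
Let a permutation $\sigma$ fix $T$, and let $c_j$ be the number of $\sigma$-fixed chains $\hat0=x_0<\cdots<x_j=T$. A large chain $\hat0\preceq T_1\preceq\cdots\preceq T_k=T$ is determined by its distinct terms and by the positions of its strict steps. So $\sigma$ fixes $\sum_j\binom kj c_j$ of them. At $k=-1$ this is $\sum_j(-1)^jc_j$. By the Hopf trace formula and Corollary \ref{deco}, this number is $(-1)^{r(T)}$ times the trace of $\sigma$ on $\h([\hat0,T])$. Multiply by $t^{r(T)}$ and sum over the $\sigma$-fixed hypertrees, pointed or not. The term $p_1/t$ comes from the hypertree with one vertex and no edge, which \cite{Og1} includes with rank $-1$.
\end{proof}

\appendix

\section{Reminder on graded species and cycle indices}\label{app}

A \emph{graded species} $F$ is a functor from finite sets and bijections to finite-dimensional graded complex vector spaces. Tensor factors are permuted with the Koszul sign rule. The product, derivative and substitution are
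\[
(F\cdot G)(V)=\bigoplus_{V=I\sqcup J}F(I)\otimes G(J),\qquad F'(V)=F(V\sqcup\{*\}),
\]
\[
(F\circ G)(V)=\bigoplus_{\pi\text{ partition of }V}F(\pi)\otimes\bigotimes_{J\in\pi}G(J),
\]
where $G(\emptyset)=0$ in the last formula. The species $X$, $\Comm$ and $\Comm-X$ are $\CC$ in degree $0$ on the sets of cardinality respectively one, at least one and at least two. They vanish on the other sets.

The \emph{characteristic} of a representation $U$ of $\Sn$ is
\[
\ch U=\frac1{n!}\sum_{\sigma\in\Sn}\operatorname{tr}(\sigma\mid U)\,p_1^{\sigma_1}p_2^{\sigma_2}\cdots,
\]
where $\sigma_k$ is the number of $k$-cycles of $\sigma$. The \emph{cycle index} of $F$ is
\[
\sum_{n,i}(-t)^i\ch F_i(\{1,\ldots,n\}).
\]
The degree of a series refers to $n$, so that $p_k$ has degree $k$. An operad and its cycle index bear the same name; for instance $1+\Comm=\exp(\sum_kp_k/k)$.

The \emph{plethysm} $f\circ g$ is obtained by substituting $g(t^k;p_k,p_{2k},\ldots)$ for each $p_k$ in $f$. The cycle index is additive on exact sequences, and it turns product, derivative and substitution into product, $\partial/\partial p_1$ and plethysm. See \cite{BLL} for ordinary species, and \cite[\S7]{GK} or \cite[\S2.4]{BDPW} for the graded case.

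Finally, the \emph{suspension} of $f(p_1,p_2,\ldots)$ is $\Sigma_tf=-\frac1tf(-tp_1,-t^2p_2,\ldots)$, and $\Sigma$ stands for $\Sigma_1$.

\end{document}
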